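# One contraction for a Dirac field coupled to point nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the local existence theorem of Cacciafesta, de Suzzoni and Noja for a Dirac–Hartree field coupled to classical point nuclei. Momentum balance makes the time integral of the singular force Lipschitz. One contraction then gives existence, and also uniqueness, which was left open. The theorem was stated in $H^\sigma$ for $1\le\sigma<3/2$. We prove it for $1\le\sigma<\frac12+\min_k\sqrt{1-Z_k^2}$, and we prove that it is false for every remaining $\sigma$.

## 1. Introduction

Let $\alpha_1,\alpha_2,\alpha_3,\beta$ be the Dirac matrices and $D=-i\alpha\cdot\nabla$. Fix $N\ge1$, charges with $|Z_k|<\sqrt3/2$, and real masses $m_k\ne0$. (Allowing negative masses covers both sign conventions for the force in [2].) For $u:\mathbb R^3\to\mathbb C^4$ and $q=(q_1,\dots,q_N)\in\mathbb R^{3N}$, put
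$$H_q=D+\beta+V_q,\qquad V_q=-\sum_k\frac{Z_k}{|x-q_k|},\qquad \mathcal N(u)=\big(|u|^2*|x|^{-1}\big)u,$$
$$F_k(u,q)=Z_k\int|u|^2\frac{x-q_k}{|x-q_k|^3}\,dx,\qquad G_k(q)=-\nabla_{q_k}\sum_{j\ne l}\frac{Z_jZ_l}{|q_j-q_l|}.$$
We study the Cauchy problem
$$i\partial_tu=H_{q(t)}u+\mathcal N(u),\qquad m_k\ddot q_k=F_k(u,q)+G_k(q),\qquad (u,q,\dot q)(0)=(u_0,a,b).\tag{1}$$
We write $\|\cdot\|$ for the $L^2$ norm and $\|\cdot\|_\mu$ for the $H^\mu$ norm.

### Previous results

Cancès and Le Bris [3] proved global well-posedness of the Schrödinger analogue. Kato and Yajima [8] constructed the Dirac propagator for prescribed nuclear motion with Liénard–Wiechert potentials.

For (1), the only existence proof I know is that of Cacciafesta, de Suzzoni and Noja [2, Theorems 1.2 and 1.3]. They state the existence assertion of Theorem A below for $1\le\sigma<3/2$. They solve for $u$ at fixed $q$, prove Hölder continuity of the resulting force, and apply Schauder's theorem. They leave uniqueness open, because a Lipschitz bound on the force would require $\sigma>3/2$. Morellini's later theorem [10] concerns a model with smeared nuclei and an ultraviolet cutoff, and also uses Schauder's theorem.

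### Results

Set
$$\sigma_*=\tfrac12+\min_k\sqrt{1-Z_k^2}\ \in\ (1,\tfrac32].$$

**Theorem A.** *Let $1\le\sigma<\sigma_*$ and $\varepsilon>0$. There are $C_1,C_2>0$, depending only on $\sigma,\varepsilon,(Z_k),(m_k)$, with the following property. If $|a_k-a_l|\ge8\varepsilon$ for $k\ne l$, $|b|\le C_1$ and $\|u_0\|_\sigma\le R$, then (1) has a solution*
$$(u,q)\in C([0,T];H^\sigma)\times C^2([0,T];\mathbb R^{3N}),\qquad T=\frac1{C_2(1+R^2)}.$$
*For each $T'\le T$ it is the only solution in $C([0,T'];H^1)\times C^2$. Two such solutions with the same $a$ satisfy, on $[0,T]$,*
$$\|u-u'\|+|\dot q-\dot q'|\le C_R\big(\|u_0-u_0'\|+|b-b'|\big).\tag{2}$$

**Theorem B.** *Let $\sigma_*\le\sigma<3/2$, let the $a_k$ be distinct, and let $b=0$. The data $u_0\in H^\sigma$ for which (1) has a solution in $C([0,T];H^\sigma)\times C^2$ for some $T>0$ form a meagre subset of $H^\sigma$. In particular, every ball of $H^\sigma$ contains data with no such solution.*

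Thus **Theorem A proves the theorem of [2] for every choice of $N$, charges, masses and $\sigma$ for which that theorem is true.** Data in $H^\sigma$ with $\sigma\ge\sigma_*$ still have a local solution, with a lifespan of the stated form: apply Theorem A with any smaller admissible exponent. What fails is persistence of $H^\sigma$ regularity.

In [2], this persistence is inferred from the boundedness of $H_q:H^\sigma\to H^{\sigma-1}$. One also needs a bounded resolvent in the opposite direction, and that fails from $\sigma_*$ on. The exponent $\sigma_*$ itself is known. It is the regularity threshold of the Dirac–Coulomb ground state [2, Appendix], and it occurs in the Sobolev norm comparison of [4].

### What is simpler

The main point is that a fixed-point argument needs only the time integral of the force. For one nucleus this is minus the change of the field momentum $\langle u,-i\nabla u\rangle$, and momentum is $L^2$-Lipschitz on bounded subsets of $H^1$. For several nuclei we insert a cutoff.

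| In [2] | Here |
|---|---|
| Nested Banach and Schauder fixed points, with Hölder estimates of the force | One contraction |
| Rellich's inequality, a regularised potential and a limit, to bound the Coulomb term | Hardy's inequality and its dual, line (3) |
| Time-sliced products, to compare propagators | Duhamel's formula |
| Double-integral estimates of the Hartree term | Interpolation between $L^2$ and $H^2$ |
| Quoted self-adjointness theorems, and separate constructions for $N=1$ and $N\ge2$ | One estimate, proved below, and one construction |

Theorem A is proved in Sections 3–5. Section 6 proves Theorem B and is not needed for Theorem A.

Several ingredients are borrowed. Freezing the nuclei by a change of variables comes from [8, 2]. The weighted estimate in Section 3 adapts Schmincke's device [12]. Identities like (8) are standard in Kato's theory [6], as is contracting in a weak norm on a ball of a strong norm [7]. Momentum balance is Ehrenfest's theorem; Kiessling [9] uses it to define the force on a point charge in classical electrodynamics.

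## 2. Tools and notation

Inner products are antilinear in the first argument, and $\|\cdot\|_{\mu\to\mu'}$ is the norm in $\mathcal L(H^\mu,H^{\mu'})$. A *smooth multiplier* is a matrix function that is bounded together with all its derivatives. It acts boundedly on every $H^\mu$.

Besides textbook functional analysis, we use two results.

**Hardy's inequality** [1, Theorem 2.57] **and its dual.** For $0\le\mu<3/2$,
$$\big\||x|^{-\mu}f\big\|\le C\|f\|_{\dot H^\mu},\qquad \|f\|_{\dot H^{-\mu}}\le C\big\||x|^\mu f\big\|.$$

**Kato's theorem** ([5]; in this form, [11, Theorem 2.1]). Let $A(t)$, $0\le t\le T$, be self-adjoint in $L^2$ with domain $H^1$. Suppose that $t\mapsto A(t)\in\mathcal L(H^1,L^2)$ is continuous and of bounded variation. Then $A$ has a *propagator*. This is a jointly strongly continuous unitary family with $\mathcal U(t,\tau)\mathcal U(\tau,s)=\mathcal U(t,s)$ and $\mathcal U(s,s)=I$, such that for $f\in H^1$ the function $v=\mathcal U(\cdot,s)f$ lies in $C_tH^1\cap C^1_tL^2$ and solves $i\dot v=Av$. The group law then gives $i\partial_s\mathcal U(t,s)f=-\mathcal U(t,s)A(s)f$.

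Fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ for $|x|\le2$ and to $0$ for $|x|\ge3$. If $N\ge2$, put $\chi_k(x)=\chi((x-a_k)/\varepsilon)$. These functions have disjoint supports. If $N=1$, put $\chi_1\equiv1$.

In Sections 3–5 we assume $1\le\sigma<\sigma_*$ and $|a_k-a_l|\ge8\varepsilon$. Unless stated otherwise, constants there depend only on $\sigma,\varepsilon,(Z_k),(m_k)$.

## 3. Fixed nuclei

**Lemma 1.** *The operators $H_a\pm i:H^\sigma\to H^{\sigma-1}$ are isomorphisms. They and their inverses have norm at most $C$.*

*Proof.* Put $\theta=\sigma-1$, $r=|x|$ and $\alpha_r=\alpha\cdot x/r$. For $f\in C_c^\infty(\mathbb R^3\setminus\{0\})$ let
$$[f]=\|r^{-\theta}\nabla f\|+\|r^{-\sigma}f\|.$$
The dual Hardy inequality, followed by Hardy's inequality, gives
$$\|f/r\|_{\dot H^\theta}=\|\nabla(f/r)\|_{\dot H^{\theta-1}}\le C\|r^{1-\theta}\nabla(f/r)\|\le C[f]\le C\|f\|_{\dot H^\sigma}.\tag{3}$$
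These $f$ are dense in $H^\sigma$, since no nonzero distribution supported at a point lies in $H^{-\sigma}$. Hence $H_a:H^\sigma\to H^\theta$ is bounded.

*One centre.* Let $L=-ix\times\nabla$ and $K=1+\Sigma\cdot L$, where $\Sigma_j$ is the block-diagonal matrix with two copies of the $j$th Pauli matrix. The Pauli relations give
$$ir\alpha_rD=r\partial_r+1-K,\qquad K(K-1)=L^2=-\Delta_{S^2}.$$
So the symmetric operator $K$ has eigenvalues in $\{\ell+1,-\ell\}$ on spherical harmonics of degree $\ell\ge1$, and $K=1$ on constants. Thus $K^2\ge1$ and $-\Delta_{S^2}\le2K^2$.

Let $\|\cdot\|_*$ be the norm of $L^2(r^{-3}dx)$. In this space $r\partial_r$ is skew-symmetric and commutes with $K$. Therefore
$$\|(r\partial_r-K)g\|_*^2=\|r\partial_rg\|_*^2+\|Kg\|_*^2\ge\max\big\{\|g\|_*^2,\ \tfrac12\|r\nabla g\|_*^2\big\}.$$
Take $g=r^{3/2-\sigma}f$ and $|Z|\le\max_k|Z_k|$. The matrix $\sigma-\frac12-iZ\alpha_r$ has norm $\kappa=\big((\sigma-\frac12)^2+Z^2\big)^{1/2}$, and $\kappa<1$ because $\sigma<\sigma_*$. Hence
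$$\|r^{-\theta}(D-Z/r)f\|=\big\|(r\partial_r-K)g+(\sigma-\tfrac12-iZ\alpha_r)g\big\|_*\ge(1-\kappa)\|(r\partial_r-K)g\|_*\ge C^{-1}[f].$$
Together with (3) and Hardy's inequality, this gives
$$\|f\|_{\dot H^\sigma}=\|Df\|_{\dot H^\theta}\le\|(D-Z/r)f\|_{\dot H^\theta}+C[f]\le C\|(D-Z/r)f\|_{\dot H^\theta}.\tag{4}$$
By density, the outer inequality in (4) holds for all $f\in H^\sigma$.

*Several centres.* Apply (4), centred at $a_k$ with $Z=Z_k$, to $\chi_kf$. Apply it with $Z=0$ to $(1-\sum_k\chi_k)f$. The commutators with the cutoffs and the remaining terms of $H_a\pm i$ are smooth multipliers, so
$$\|f\|_\sigma\le C\|(H_a\pm i)f\|_\theta+C\|f\|_\theta.$$
By interpolation, the last term is at most $\frac12\|f\|_\sigma+C\|f\|$. By symmetry of $H_a$, we have $\|f\|\le\|(H_a\pm i)f\|$. Therefore $\|f\|_\sigma\le C\|(H_a\pm i)f\|_\theta$.

This bound is uniform when $V_a$ is replaced by $\tau V_a$, $0\le\tau\le1$. At $\tau=0$ the operators are invertible by Fourier transform. The method of continuity gives invertibility at $\tau=1$. ∎

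## 4. Prescribed nuclear motion

Call $q\in W^{2,1}([0,T];\mathbb R^{3N})$ *admissible* if
$$q(0)=a,\qquad(1+T1_{N\ge2})\|\dot q\|_{L^\infty}\le\eta,\qquad\|\ddot q\|_{L^1}\le\Lambda.$$
The next statement is our version of the linear result [2, Theorem 1.1].

**Proposition 2.** *There is $\eta\in(0,\varepsilon]$ such that $H_{q(t)}$ has a propagator $U_q$ for every admissible $q$. Moreover, with a constant $C_0\ge1$ that also depends on $\Lambda$:*

1. *$U_q(t,s)$ is jointly strongly continuous and bounded by $C_0$ on $H^\mu$, for $0\le\mu\le\sigma$.*
2. *For admissible $q,q'$ and $\nu\in\{1,\sigma\}$,*
$$\|U_q(t,s)-U_{q'}(t,s)\|_{\nu\to\nu-1}\le C_0T(1+T1_{N\ge2})\|\dot q-\dot q'\|_{L^\infty}.\tag{5}$$

*Proof.* Throughout, $\nu\in\{1,\sigma\}$.

*Freezing the nuclei.* For a configuration $q$, with $|q-a|\le\eta$ if $N\ge2$, set
$$\phi_q(x)=x+\sum_k\chi_k(x)(q_k-a_k),\qquad S_qf=(\det\nabla\phi_q)^{1/2}f\circ\phi_q.$$
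For small $\eta$ we have $|\nabla\phi_q-I|\le\frac12$. So $\phi_q$ is a diffeomorphism and $S_q$ is unitary. By the chain rule and interpolation, the operators $S_q^{\pm1}$ are uniformly bounded and strongly continuous in $q$ on $H^\mu$, for $0\le\mu\le2$.

Along a path, the substitution $v=S_{q(t)}u$ preserves $C_tH^1\cap C_t^1L^2$. It turns $i\dot u=H_qu$ into $i\dot v=A(t)v$, where
$$A(t)=H_a+E(q(t),\dot q(t)),$$
$$E(q,p)=(S_qDS_q^{-1}-D)+(V_q\circ\phi_q-V_a)+i(p\cdot\partial_qS_q)S_q^{-1}.\tag{6}$$
For $N=1$ this is just $E=ip\cdot\nabla$. For every $N$ the middle term has no singularity, because $\phi_q(x)-q_k=x-a_k$ when $|x-a_k|\le2\varepsilon$, and $|\phi_q(x)-q_k|\ge\frac12|x-a_k|$ everywhere.

Thus $E(q,p)$ is a symmetric first-order differential operator, and $E(a,0)=0$. Its coefficients are smooth in $(x,q,p)$, and for $|p|\le\eta$ they are bounded with all their derivatives. The same holds for the coefficients of the first-order operators $(\partial_qS_q)S_q^{-1}$. Hence
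$$\begin{aligned}\|E(q,p)-E(q',p')\|_{\nu\to\nu-1}&\le C\big(|p-p'|+1_{N\ge2}|q-q'|\big),\\ \|S_q^{\pm1}-S_{q'}^{\pm1}\|_{\nu\to\nu-1}&\le C|q-q'|.\end{aligned}\tag{7}$$

Use Lemma 1 with exponents $1$ and $\sigma$. For small $\eta$, a Neumann series shows that $A(t)\pm i:H^\nu\to H^{\nu-1}$ are invertible. The inverses are uniformly bounded and continuous in $t$. In particular, $A(t)$ is self-adjoint with domain $H^1$. Also $A$ is absolutely continuous, with
$$\int_0^T\|\dot A\|_{\nu\to\nu-1}\,dt\le C(\eta+\Lambda).$$
Kato's theorem gives a propagator $\mathcal U$ for $A$.

*Regularity.* Let $f,g\in H^1$, $v(\tau)=\mathcal U(\tau,s)f$ and $w(\tau)=\mathcal U(\tau,t)g$. With primes denoting values at a second time,
$$\langle w',A'v'\rangle-\langle w,Av\rangle=\langle w'-w,A'v'\rangle+\langle w,(A'-A)v'\rangle+\langle Aw,v'-v\rangle.$$
So $\langle w,Av\rangle$ is absolutely continuous. Its derivative is $\langle w,\dot Av\rangle$, since the other two terms cancel. As $\langle w,v\rangle$ is constant, integration from $s$ to $t$ gives
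$$v(t)=(A(t)+i)^{-1}\Big[\mathcal U(t,s)(A(s)+i)f+\int_s^t\mathcal U(t,\tau)\dot A(\tau)v(\tau)\,d\tau\Big].\tag{8}$$

Suppose that $\mathcal U$ is uniformly bounded and jointly strongly continuous on $H^{\nu-1}$, and let $f\in H^\nu$. The iteration series of the Volterra equation (8) then converges in $C([0,T]^2;H^\nu)$, because its $n$th term is at most $C\|f\|_\nu\,(C(\eta+\Lambda))^n/n!$. By Gronwall's inequality in $H^1$, its sum is $\mathcal U(t,s)f$. So $\mathcal U$ has the same two properties on $H^\nu$. By interpolation and density it has them on $H^\mu$ for $0\le\mu\le\nu$.

Apply this first with $\nu=1$, and then with $\nu=\sigma$. Assertion 1 follows for
$$U_q(t,s)=S_{q(t)}^{-1}\,\mathcal U(t,s)\,S_{q(s)}.$$

*Two paths.* Now let $A',\mathcal U'$ correspond to the path $q'$. Estimate (5) follows from (7), the bound $|q-q'|\le T\|\dot q-\dot q'\|_{L^\infty}$, and Duhamel's formula
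$$\mathcal U(t,s)-\mathcal U'(t,s)=-i\int_s^t\mathcal U'(t,\tau)\big(A(\tau)-A'(\tau)\big)\mathcal U(\tau,s)\,d\tau.\qquad∎$$

## 5. Proof of Theorem A

### The nonlinear terms

By Hardy's inequality, $|F_k(u,q)|\le C\|u\|_1^2$. Since translations are strongly continuous, $F_k(u,q)\in\mathbb R^3$ and $H_qu\in L^2$ depend continuously on $(u,q)\in H^1\times\mathbb R^{3N}$. The function $G_k$ is bounded and Lipschitz on $|q-a|\le\eta$.

The Cauchy–Schwarz and Hardy inequalities give $\|(fg)*|x|^{-1}\|_{L^\infty}\le C\|f\|\,\|g\|_1$. The potential $W=|u|^2*|x|^{-1}$ also satisfies $-\Delta W=4\pi|u|^2$. Using $H^1\subset L^6$, we get
$$\|W\|_{L^\infty}+\|\nabla W\|_{L^\infty}+\|\Delta W\|_{L^3}\le C\|u\|_1^2.$$
So multiplication by $W$ has norm at most $C\|u\|_1^2$ on $L^2$, on $H^2$, and on the spaces between them. We obtain
$$\begin{aligned}\|\mathcal N(u)\|_\mu&\le C\|u\|_1^2\|u\|_\mu\qquad(0\le\mu\le2),\\ \|\mathcal N(u)-\mathcal N(u')\|&\le C\big(\|u\|_1^2+\|u'\|_1^2\big)\|u-u'\|.\end{aligned}\tag{9}$$

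### Momentum balance

Let $P=-i\nabla$. Fix $k$ and put
$$B_q=i\alpha\cdot\nabla\chi_k-\sum_{l\ne k}\frac{Z_l\chi_k}{|x-q_l|},\qquad\Gamma_q=Z_k(1-\chi_k^2)\frac{x-q_k}{|x-q_k|^3}.$$
For $|q-a|\le\eta$ these are smooth multipliers with uniform bounds, and they are Lipschitz in $q$ with values in $L^\infty$. Both vanish when $N=1$.

**Lemma 3.** *Let $q$ be admissible, and let $u\in C_tH^1\cap C_t^1L^2$ solve $i\dot u=H_qu+g$. Put $w=\chi_ku$ and $h=\chi_kg+B_qu$. Then*
$$F_k(u,q)=-\frac d{dt}\langle Pw,w\rangle+2\operatorname{Im}\langle Pw,h\rangle+\langle u,\Gamma_qu\rangle.\tag{10}$$

*Proof.* With $V=-Z_k/|x-q_k|$ we have $i\dot w=(D+\beta+V)w+h$. The increment of $\langle Pw,w\rangle$ between two times is $\operatorname{Re}\langle P(w'+w),w'-w\rangle$. So its derivative exists and equals $2\operatorname{Im}\langle Pw,i\dot w\rangle$. The term $D+\beta$ contributes zero, by Fourier transform. The potential contributes
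$$2\operatorname{Im}\langle Pw,Vw\rangle=\int V\,\nabla|w|^2=-\int|w|^2\,\nabla V=-F_k(w,q).$$
The integration by parts extends from $C_c^\infty$ to $H^1$ by Hardy's inequality. Finally, $F_k(u,q)-F_k(w,q)=\langle u,\Gamma_qu\rangle$. ∎

Since $P$ can be moved to either side of an inner product,
$$|\langle Pw,h\rangle-\langle Pw',h'\rangle|\le\|w-w'\|\,\|h\|_1+\|w'\|_1\|h-h'\|.\tag{11}$$
So only $L^2$ norms of differences appear when we compare time integrals of (10).

### The contraction

Take $\eta$ and $C_0$ from Proposition 2 with $\Lambda=1$. Set
$$C_1=\eta/4,\qquad M=2C_0\sqrt{1+R^2},\qquad T=\rho/M^2,$$
where $\rho\in(0,1]$ will be chosen small, independently of $R$. Then $T\le1$, and $T$ has the required form with $C_2=4C_0^2/\rho$.

Let $X$ be the set of $(u,q)\in C([0,T];L^2)\times C^1([0,T];\mathbb R^{3N})$ with $q(0)=a$ and
$$\|u(t)\|_\sigma\le M,\qquad|\dot q(t)|\le\eta/2,\qquad\operatorname{Lip}(\dot q)\le1/T.\tag{12}$$
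All these paths are admissible. Closed balls of $H^\sigma$ are closed in $L^2$, so the nonempty set $X$ is complete for the distance
$$d=M\sup_t\|u-u'\|+\sup_t|\dot q-\dot q'|.$$
Define $\Phi(u,q)=(\tilde u,\tilde q)$ by
$$\tilde u(t)=U_q(t,0)u_0-i\int_0^tU_q(t,s)\mathcal N(u(s))\,ds,$$
$$m_k\ddot{\tilde q}_k=F_k(\tilde u,q)+G_k(q),\qquad\tilde q(0)=a,\quad\dot{\tilde q}(0)=b.$$

**$\Phi$ maps $X$ into $X$.** By (9), $\mathcal N(u)$ is continuous in $L^2$ and bounded in $H^\sigma$. It is therefore weakly continuous, and Bochner integrable, in $H^\sigma$. Proposition 2 and dominated convergence give $\tilde u\in C_tH^\sigma$. The integrated equation for $U_q$ and Fubini's theorem give
$$\tilde u(t)=u_0-i\int_0^t\big(H_q\tilde u+\mathcal N(u)\big)\,ds.$$
Thus $\tilde u\in C^1_tL^2$. Also $\tilde q\in C^2$, by continuity of $F_k$. Moreover,
$$\|\tilde u\|_\sigma\le\tfrac12M+C\rho M,\qquad|\ddot{\tilde q}|\le CM^2=C\rho/T,\qquad|\dot{\tilde q}|\le\eta/4+C\rho.$$
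For small $\rho$, the pair $(\tilde u,\tilde q)$ satisfies (12) with strict inequalities.

**$\Phi$ contracts.** Take two elements of $X$ at distance $d$, and write $\delta$ for the difference of corresponding quantities. We also allow the data $(u_0,b)$ in the definition of $\Phi$ to differ.

We have $|\delta q|\le d$, and $\|\delta\mathcal N(u)\|\le CMd$ by (9). By (5) with $\nu=1$,
$$e:=M\sup_t\|\delta\tilde u\|\le M\big(\|\delta u_0\|+CTd\,(M+TM^3)+CTMd\big)\le M\|\delta u_0\|+C\rho d.$$
Apply Lemma 3 to $\tilde u$, with $g=\mathcal N(u)$. The functions $w$ and $h$ satisfy
$$\|w\|_1\le CM,\qquad\|h\|_1\le CM^3,\qquad\|\delta w\|\le e/M,\qquad\|\delta h\|\le CM(d+e).$$
Integrate (10) in time and use (11). The boundary terms differ by at most $Ce$, and the remaining integrands by at most $CM^2(d+e)$. Hence
$$\Big|\delta\int_0^tF_k(\tilde u,q)\,ds\Big|\le Ce+CTM^2(d+e)\le C(e+\rho d).$$
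The term $G_k$ contributes at most $CTd$. So the distance between the two images is at most
$$C\rho\,d+C\big(M\|\delta u_0\|+|\delta b|\big).\tag{13}$$
Choose $\rho$ so that also $C\rho\le\frac12$. For fixed data, $\Phi$ is a contraction, and its fixed point is the required solution. Estimate (13) also gives (2).

**Uniqueness.** The proof of (13) used only $H^1$ bounds on the fields, and it works on any initial subinterval.

Let $(u',q')\in C_tH^1\times C^2$ be another solution on $[0,T']$. Suppose it agrees with $(u,q)$ on $[0,t_0]$, where $0\le t_0<T'$. By (1), the velocities and accelerations also agree at $t_0$. Our solution satisfies (12) strictly. By continuity, $(u',q')$ satisfies (12) on a longer interval, with $H^1$ in place of $H^\sigma$. Differentiating $U_{q'}(t,s)u'(s)$ in $s$ shows that $(u',q')$ is fixed by the formulas for $\Phi$ on that interval. Then (13) gives $d\le d/2$ there. So the closed initial interval of agreement is all of $[0,T']$. ∎

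## 6. Proof of Theorem B

We may assume that $Z=Z_1$ has the largest modulus and that $a_1=0$. Put $\gamma=\sqrt{1-Z^2}$. Then $\frac12<\gamma\le\sigma-\frac12$.

**Step 1. There is a compactly supported $\psi\in H^1\setminus H^\sigma$ with $f:=(D-Z/r-i)\psi\in H^2$.**

Fix a unit vector $\xi\in\mathbb C^4$. For $c\in\mathbb C^2$ put $\Psi_\mu(c)=r^{\mu-1}(c_1+ic_2\alpha_r)\xi$. For $r>0$, differentiation gives
$$(D-Z/r)\Psi_\mu(c)=\Psi_{\mu-1}(J_\mu c),\qquad J_\mu=\begin{pmatrix}-Z&1+\mu\\1-\mu&-Z\end{pmatrix},\qquad\det J_\mu=\mu^2-\gamma^2.$$
Take $c=(1+\gamma,Z)\in\ker J_\gamma$ and $c'=iJ_{\gamma+1}^{-1}c$, and set
$$\psi=\chi\,\big(\Psi_\gamma(c)+\Psi_{\gamma+1}(c')\big).$$
Then $f=-i\chi\Psi_{\gamma+1}(c')$ up to a function in $C_c^\infty$. The first derivatives of $\psi$ and the second derivatives of $f$ are $O(r^{\gamma-2})$. They are square integrable because $\gamma>\frac12$.

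Near $0$, $|\psi|$ is comparable to $r^{\gamma-1}$, so $r^{-\sigma}\psi\notin L^2$. By Hardy's inequality, $\psi\notin H^\sigma$.

**Step 2. Reduction to a uniform bound.**

Apply Theorem A with exponent $1$ and $R=n$, and let $T_n$ be the lifespan. Define
$$\mathcal E_n=\big\{u_0:\ \|u_0\|_\sigma\le n,\ \text{ and }\|u(t)\|_\sigma\le n\text{ for }0\le t\le T_n\big\}.$$
By (2), $\mathcal E_n$ is closed in $H^\sigma$. By uniqueness, and since $T_n\to0$, the set in Theorem B lies in $\bigcup_n\mathcal E_n$. It suffices to show that each $\mathcal E_n$ has empty interior.

Suppose that $u_0$ is an interior point of $\mathcal E_n$, and put $T=T_n$. For any function $g$ write $g_\lambda(x)=\lambda^{3/2-\sigma}g(\lambda x)$. This dilation preserves the $\dot H^\sigma$ norm and multiplies the $L^2$ norm by $\lambda^{-\sigma}$. After multiplying $\psi$ by a small constant, we have $u_0+f_\lambda\in\mathcal E_n$ for all $\lambda\ge1$. From now on, constants may depend on everything except $\lambda$ and $t$.

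**Step 3. The difference of two solutions almost solves the static linear equation.**

Let $(u,q)$ and $(u',q')$ have data $u_0$ and $u_0+f_\lambda$. Put $z=S_{q'}u'-S_qu$. Then $z(0)=f_\lambda$, and $\|z\|_\sigma\le C$ by the definition of $\mathcal E_n$. By (2) and (7) with $\nu=1$,
$$\|u'-u\|+|q'-q|+|\dot q'-\dot q|+\|z\|\le C\lambda^{-\sigma}.$$
Interpolation gives $\|z\|_1\le C\lambda^{1-\sigma}$. By (6), $i\dot z=H_az+\mathcal R$, where
$$\mathcal R=E(q',\dot q')z+\big(E(q',\dot q')-E(q,\dot q)\big)S_qu+S_{q'}\mathcal N(u')-S_q\mathcal N(u).$$
Since $b=0$, (12) gives $|q'-a|+|\dot q'|\le Ct$. So (7) and (9) imply
$$\|\mathcal R(t)\|\le C(1+\lambda t)\lambda^{-\sigma}.$$

**Step 4. Laplace transform.**

Put $y=i\lambda\int_0^Te^{-\lambda t}z(t)\,dt$, so that $\|y\|_\sigma\le C$. Integration by parts gives
$$(H_a-i\lambda)y=\lambda f_\lambda-\lambda e^{-\lambda T}z(T)-i\lambda\int_0^Te^{-\lambda t}\mathcal R\,dt=\lambda f_\lambda+O_{L^2}(\lambda^{-\sigma}).$$
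For large $\lambda$, the matrix $\beta$ and the potentials of the other nuclei are uniformly bounded on the support of $\psi_\lambda$. Hence also
$$(H_a-i\lambda)\psi_\lambda=\lambda f_\lambda+O_{L^2}(\lambda^{-\sigma}).$$
Since $H_a$ is symmetric on $H^1$, it follows that $\|y-\psi_\lambda\|\le C\lambda^{-1-\sigma}$. Undoing the dilation,
$$\|y_{1/\lambda}-\psi\|\le C/\lambda,\qquad\|y_{1/\lambda}\|_{\dot H^\sigma}\le C.$$
Letting $\lambda\to\infty$ gives $\psi\in H^\sigma$, which contradicts Step 1. So the set is meagre, and the last assertion of the theorem follows from Baire's theorem. ∎

Step 4 applied to $z=e^{-itH_a}f_\lambda$ shows that the uniform $H^\sigma$ bound in the linear theorem [2, Theorem 1.1] also fails for $\sigma_*\le\sigma<3/2$, even for nuclei at rest.
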